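\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[prop]{Definition}
\newtheorem{rk}[prop]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ot}{\mathcal{O}^{\otimes}}
\newcommand{\Oact}{\mathcal{O}^{\otimes}_{\mathrm{act}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fin}{\mathbb{F}_*}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ext}{Ext}
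\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mul}{Mul}
\DeclareMathOperator{\Cospan}{Cospan}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\RFib}{RFib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{A short construction of brane actions\\ for coherent $\infty$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pourcelot's theorem that every coherent $\infty$-operad, with arbitrary colors and spaces of unary operations, acts by cospans on its spaces of extensions. The fibration that encodes the action is obtained from the mapping spaces of an auxiliary $\infty$-category. Lurie's spaces of extensions are spaces of simplices in the same $\infty$-category, which identifies his coherence squares with the squares that express composition of cospans. The argument also gives the variant of the theorem with values in cospans of $\infty$-categories.
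\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph*{The brane action.}
In a unital $\infty$-operad, an \emph{extension} of an operation $f\colon (X_1,\dots,X_k)\to Y$ is an operation with one more input, which gives back $f$ when the unit is inserted in that input. Extensions form a space $\Ext(f)$. Composing $f$ with an extension of an identity, on either side, produces a cospan
\begin{equation}\label{eq:cospan}
\coprod_{i=1}^k\Ext(\id_{X_i})\longrightarrow \Ext(f)\longleftarrow \Ext(\id_Y).
\end{equation}
For the little $2$-disks, this is a disk with $k$ holes together with its inner and outer boundaries. The brane action assembles these cospans into an algebra over the operad.

\paragraph*{Earlier constructions.}
The action was discovered by To\"en \cite[Theorem 0.1]{toen} for operads with one color and a contractible space of unary operations. Mann and Robalo \cite[Theorem 2.1.7]{MR} had the idea of encoding it by a fibration over twisted arrows of the monoidal envelope, so that Lurie's coherence condition becomes compatibility with composition of cospans. Kern \cite{kern} extended their approach to a class of colored operads.

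The general theorem is due to Pourcelot \cite{pou}, who also supplied two steps that the fibrational approach had left unproved. He shows that Mann--Robalo's functor is a cartesian fibration, by constructing lifts and analysing spaces of fillers \cite[\S3]{pou}. He then compares its fibers with Lurie's spaces of extensions, through a zigzag of four functors and a calculus of marked anodyne maps \cite[\S4 and Appendix]{pou}. These two steps make up most of his proof.

\subsection*{Main results}

We give a new proof of the main theorem of \cite{pou}, with the same definitions and hypotheses.

\begin{thmintro}\label{thm:main}
For every coherent $\infty$-operad $\Ot$, there is a canonical map of $\infty$-operads $\Ot\to\Cospan(\cS)^\otimes$ which sends a color $X$ to $\Ext(\id_X)$ and an operation $f$ to the cospan \eqref{eq:cospan}.
\end{thmintro}

\paragraph*{Method.}
Everything is read off from one $\infty$-category $\cK$, whose objects are the arrows of $\Ot$ that either add one color or are invertible, together with a distinguished index of their target. There are three simplifications.
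\begin{itemize}
\item Our fibration is the map from $\Tw(\cK)$ to $\Tw(\Ot)$, suitably restricted. It is a map between two left fibrations over a common base, so there are no lifts to construct.
\item Lurie's extensions are, by their definition, simplices of $\cK$. The comparison with our fibration is given by applying the functor $\Tw$ to them. It is therefore natural, and identifies the coherence squares themselves as well as their vertices.
\item The distinguished index takes care of the monoidal structure. We use neither the monoidal envelope nor a monoidal structure on twisted arrows.
\end{itemize}
The results that we import are foundational facts from \cite{htt,ha} and the standard description of the $\infty$-operad of cospans. None of them concerns extensions or coherence.

We keep from \cite{MR} the idea of a fibration over twisted arrows. The $\infty$-category $\cK$ is a variant of Lurie's $\infty$-category of semi-inert arrows \cite[\S3.3.2]{ha}, and a form of the mapping space computation in lemma \ref{lm:K0} appears in \cite[\S3.1, Step 3]{pou}. The proof needs no comparison with Mann--Robalo's fibration, and we do not give one.

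\paragraph*{Non-invertible unary operations.}
A short supplement gives the variant stated in \cite[\S2.6]{pou}, in which unary operations need not be invertible.

\begin{thmintro}\label{thm:cat}
For every categorically coherent $\infty$-operad $\Ot$, there is a canonical map of $\infty$-operads $\Ot\to\Cospan(\Cat)^\otimes$ which sends a color $X$ to the $\infty$-category $\Ext(\id_X)$. It agrees with the map of theorem \ref{thm:main} when $\Ot$ is coherent.
\end{thmintro}

\paragraph*{Organization of the paper.}
Section \ref{sec:brane} constructs the fibration and deduces theorem \ref{thm:main} from two propositions, which are proved in sections \ref{sec:fib} and \ref{sec:comp}. Section \ref{sec:cat} proves theorem \ref{thm:cat} and is not needed for theorem \ref{thm:main}.

\paragraph*{Notations and conventions.}
\begin{itemize}
\item We use quasicategories. We write $\cS$ for spaces, $\Fin$ for the category of pointed sets $\langle n\rangle$, and $\cC^\simeq$ for the core of $\cC$.
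\item Fibers, limits and left fibrations are meant in the homotopy invariant sense. A functor between two left fibrations over the same base is again a left fibration.
\item Throughout, $p\colon\Ot\to\Fin$ is an $\infty$-operad with underlying $\infty$-category $\cO$. It is assumed \emph{unital}: the space $\Mul(\emptyset;c)$ is contractible for every color $c$.
\item For $X\in\Ot$, the set $|X|$ of \emph{indices} of $X$ is $p(X)$ minus its base point $*$, and $X_i$ is the color at $i\in|X|$. A morphism $f\colon X\to Y$ sends $i$ to $f(i)\in|Y|\sqcup\{*\}$ and has \emph{components} $f_j\in\Mul((X_i)_{f(i)=j};Y_j)$. It is active if no index is sent to $*$. Every morphism is an inert morphism followed by an active one \cite[Proposition 2.1.2.4]{ha}.
\end{itemize}

\section{The brane fibration}\label{sec:brane}

\subsection{Twisted arrows and cospans}\label{sub:cospans}

The $n$-simplices of $\Tw(\cC)$ are the maps $(\Delta^n)^\op\star\Delta^n\to\cC$. Its objects are thus the arrows of $\cC$, and its morphisms have the form $h\to ghf$. (This is the opposite of the convention in \cite{ha,pou}.) The projection $\Tw(\cC)\to\cC^\op\times\cC$ is the left fibration classified by $\Map_\cC$, and $\Tw$ is an endofunctor of $\Cat$ with $\Tw(\cC)^\simeq\simeq\Map(\Delta^1,\cC)$; see \cite[\S5.2.1]{ha}. The poset $\Tw(\Delta^n)$ consists of the pairs $(i,j)$ with $i\le j$, ordered by inclusion of intervals.

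Let $\Gamma^*$ be the category of pairs $(\langle n\rangle,j)$ with $j\neq *$, and of maps in $\Fin$ that preserve the distinguished element. For a simplicial set $A$ over $\Fin$, put
\[
A_\bullet=A\times_{\Fin}\Gamma^*.
\]
Let $\cD$ be an $\infty$-category with finite colimits. The cocartesian $\infty$-operad $\cD^\amalg$ is defined by the formula
\begin{equation}\label{eq:amalg}
\mathrm{Hom}_{/\Fin}(A,\cD^\amalg)=\mathrm{Hom}(A_\bullet,\cD)
\end{equation}
\cite[Construction 2.4.3.1]{ha}. A morphism $M\to N$ over $\alpha$ is a family of maps $M_j\to N_{\alpha(j)}$, one for each $j$ with $\alpha(j)\neq *$. It is inert when $\alpha$ is inert and all these maps are equivalences.

An $n$-simplex of $\Cospan(\cD)^\otimes$ is a diagram $M\colon\Tw(\Delta^n)\to\cD^\amalg$ such that, for all $i'\le i\le j\le j'$, the square
\begin{equation}\label{eq:simplex}
\begin{tikzcd}[row sep=small]
M(i,j)\ar[r]\ar[d]&M(i,j')\ar[d]\\
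M(i',j)\ar[r]&M(i',j')
\end{tikzcd}
\end{equation}
is a pushout whose vertical arrows lie over identities of $\Fin$. Its image in $\Fin$ is that of $M(0,-)$. This is the usual symmetric monoidal $\infty$-category of cospans, with the coproduct of $\cD$ as tensor product. An edge $M\to N\leftarrow M'$ is inert if $M\to N$ is inert and $M'\to N$ is an equivalence. For this model, see \cite[\S6.1]{LZ} or \cite[\S2]{HM}, applied to $\cD^\op$. Its agreement with the structure obtained by applying the span functor to the cartesian monoidal $\infty$-category $\cD^\op$ is an instance of \cite[Theorem B]{HHLN}.

\begin{rk}[Pushouts in $\cD^\amalg$]\label{rk:pushout}
Consider a square in $\cD^\amalg$ as on the left, with vertical arrows over identities and horizontal arrows over $\alpha$:
\[
\begin{tikzcd}[row sep=small]
M\ar[r]\ar[d]&N\ar[d]\\ M'\ar[r]&N'
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}[row sep=small]
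\coprod_{\alpha(j)=k}M_j\ar[r]\ar[d]&N_k\ar[d]\\
\coprod_{\alpha(j)=k}M'_j\ar[r]&N'_k.
\end{tikzcd}
\]
It is a pushout if its \emph{$k$-th component}, drawn on the right, is a pushout in $\cD$ for each $k$. Indeed, the space of maps $N\to W$ over $\gamma$ is $\prod_k\Map(N_k,W_{\gamma(k)})$, and the space of maps $M\to W$ over $\gamma\alpha$ is $\prod_k\Map(\coprod_{\alpha(j)=k}M_j,W_{\gamma(k)})$, where $k$ runs over the indices with $\gamma(k)\neq*$.
\end{rk}

\subsection{Extensions and coherence}

A morphism $a\colon X\to X^+$ of $\Ot$ is \emph{atomic} if it lies over an injection $\langle m\rangle\to\langle m+1\rangle$ and its $m$ unary components are equivalences. The index of $X^+$ that it misses is the \emph{new index}, and the color there is the \emph{new color}. The next definition is \cite[Definition 3.3.1.4]{ha}, with the condition on morphisms added in \cite[\S2.2]{pou}.

\begin{df}\label{df:ext}
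Let $\sigma=(X^0\to\dots\to X^n)$ be a simplex of $\Oact$ and let $0\le r<n$. Then $\Ext(\sigma,r)$ is the following subcategory of $\Fun(\Delta^n,\Ot)_{\sigma/}$. An object is a transformation $a$ from $\sigma$ to a simplex $(Y^0\to\dots\to Y^n)$ such that
\begin{enumerate}
\item $a^i\colon X^i\to Y^i$ is atomic for $i\le r$ and an equivalence for $i>r$;
\item the maps $Y^{i-1}\to Y^i$ are active, and preserve the new index for $i\le r$.
\end{enumerate}
Morphisms are required to preserve the new index at each vertex $i\le r$. For an active morphism $f$, put $\Ext(f)=\Ext(f,0)$.
\end{df}

Let $\sigma$ be a degenerate $3$-simplex $X\xrightarrow{f}Y\xrightarrow{\id}Y\xrightarrow{g}Z$ of $\Oact$, and write $\sigma_{ij}$ for its edges. For $i\in\{0,1\}$ and $j\in\{2,3\}$, put $E_{ij}=\Ext(\sigma|_{\{0,\dots,i,j,\dots,3\}},i)$. Restriction to faces gives the \emph{coherence square}
\begin{equation}\label{eq:coh}
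\begin{tikzcd}[row sep=small]
E_{12}\ar[r]\ar[d]&E_{13}\ar[d]\\ E_{02}\ar[r]&E_{03}.
\end{tikzcd}
\end{equation}

\begin{df}[{\cite[Definition 3.3.1.9]{ha}, \cite[\S2.6]{pou}}]
The unital $\infty$-operad $\Ot$ is \emph{coherent} if $\cO$ is an $\infty$-groupoid and every coherence square is a pushout of spaces. It is \emph{categorically coherent} if every coherence square is a pushout in $\Cat$, with no condition on $\cO$.
\end{df}

\subsection{Construction of the fibration}\label{sub:construction}

We regard $\Fun(\Delta^1,\Ot)$ and $\cT=\Tw(\Ot)$ as lying over $\Fin$ through the target of an arrow. Thus an object of $\Fun(\Delta^1,\Ot)_\bullet$, or of $\cT_\bullet$, is an arrow together with an index of its target.

\begin{df}
Let $\cK\subset\Fun(\Delta^1,\Ot)_\bullet$ be the full subcategory on the pairs $(a,j)$ of the following two types:
\begin{itemize}
\item type $0$: the arrow $a$ is atomic and $j$ is its new index;
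\item type $1$: the arrow $a$ is an equivalence and $j$ is arbitrary.
\end{itemize}
Write $\cK_0$ and $\cK_1$ for the corresponding full subcategories, and $s\colon\cK\to\Ot$ for the source functor.
\end{df}

A commutative square from $a$ to $b$ sends the image of $p(a)$ into that of $p(b)$. Hence there is no morphism from type $1$ to type $0$, and the type is a functor $\cK\to\Delta^1$. Moreover, $(a,j)\mapsto(s(a),a^{-1}(j))$ is an equivalence
\begin{equation}\label{eq:K1}
\cK_1\simeq\Ot_\bullet,
\end{equation}
with inverse $(Y,j)\mapsto(\id_Y,j)$.

\begin{df}
Let $\cB\subset\Tw(\cK)$ be the full subcategory on the arrows from type $0$ to type $1$. The \emph{brane fibration} is the functor
\[
\pi\colon\cB\longrightarrow\cT_\bullet
\]
given by $\Tw(s)$, the index being supplied by \eqref{eq:K1}.
\end{df}

\begin{prop}\label{prop:fib}
Assume that $\cO$ is an $\infty$-groupoid. Then $\pi$ is a left fibration. Let $F\colon\cT_\bullet\to\cS$ be the functor that classifies it. If $\rho$ and $\rho'$ are inert and $\rho'(j)\ne*$, then the map
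\[
F(f,j)\longrightarrow F(\rho'f\rho,\rho'(j))
\]
is an equivalence.
\end{prop}

Active morphisms send indices to indices, so over $\Tw(\Oact)$ the projection $\cT_\bullet\to\cT$ is a left fibration with finite discrete fibers. The restriction of $\cB\to\cT$ to $\Tw(\Oact)$ is then also a left fibration, classified by
\[
G\colon\Tw(\Oact)\to\cS,\qquad G(f\colon X\to Y)=\coprod_{j\in|Y|}F(f,j).
\]

\begin{prop}\label{prop:comp}
Assume that $\cO$ is an $\infty$-groupoid. There are canonical equivalences $\Ext(f)\simeq G(f)$ for active $f$. The composites $E_{ij}\to\Ext(\sigma_{ij})\simeq G(\sigma_{ij})$ form an equivalence from the coherence square \eqref{eq:coh} to the square
\begin{equation}\label{eq:G}
\begin{tikzcd}[row sep=small]
G(\id_Y)\ar[r]\ar[d]&G(g)\ar[d]\\ G(f)\ar[r]&G(gf).
\end{tikzcd}
\end{equation}
\end{prop}

\subsection{Proof of theorem \ref{thm:main}}\label{sub:proof}

We grant the two propositions for now. By \eqref{eq:amalg}, the functor $F$ is the same thing as a functor
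\[
\Phi\colon\cT\to\cS^\amalg\quad\text{over }\Fin,\qquad\Phi(f\colon X\to Y)=(F(f,j))_{j\in|Y|}.
\]
We claim that the formula
\begin{equation}\label{eq:action}
(\sigma\colon\Delta^n\to\Ot)\longmapsto\Phi\circ\Tw(\sigma)
\end{equation}
defines the required map $\Ot\to\Cospan(\cS)^\otimes$. It commutes with faces and degeneracies and with the projections to $\Fin$. The squares \eqref{eq:simplex} that it produces have the form
\[
Q(f,h,g)\;=\;
\begin{tikzcd}[row sep=small]
\Phi(h)\ar[r]\ar[d]&\Phi(gh)\ar[d]\\ \Phi(hf)\ar[r]&\Phi(ghf)
\end{tikzcd}
\]
for composable morphisms $f,h,g$ of $\Ot$, and their vertical arrows lie over identities. We show that they are pushouts.

\medskip\noindent\textbf{Step 1: $f$ or $g$ is inert.}
We use proposition \ref{prop:fib}. If $f$ is inert, the vertical arrows are equivalences. If $g$ is inert, the horizontal arrows of each component are equivalences, and remark \ref{rk:pushout} applies.

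\medskip\noindent\textbf{Step 2: $f$ and $g$ are active and $h=\id$.}
The coproduct of the components of $Q(f,\id,g)$ is the square \eqref{eq:G}. It is a pushout by proposition \ref{prop:comp} and coherence. A coproduct of maps of spaces is an equivalence only if each of them is. Hence each component is a pushout, and remark \ref{rk:pushout} applies.

\medskip\noindent\textbf{Step 3: the general case.}
Suppose first that $g$ is active. Factor $f=f'\rho$ with $\rho$ inert and $f'$ active. Then $Q(f,\id,g)$ is $Q(f',\id,g)$ stacked on $Q(\rho,f',g)$, so it is a pushout for every $f$. Next, $Q(hf,\id,g)$ is $Q(h,\id,g)$ stacked on $Q(f,h,g)$, so the latter is a pushout by cancellation. Finally, factor an arbitrary $g$ as $g'\rho$ with $\rho$ inert and $g'$ active. Then $Q(f,h,g)$ is the horizontal composite of the pushouts $Q(f,h,\rho)$ and $Q(f,\rho h,g')$.

\medskip
Thus \eqref{eq:action} is a functor over $\Fin$. It sends $f\colon X\to Y$ to $\Phi(\id_X)\to\Phi(f)\leftarrow\Phi(\id_Y)$. If $f$ is inert, then the first arrow is inert and the second is an equivalence, by proposition \ref{prop:fib}. So the functor is a map of $\infty$-operads.

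It remains to identify its values. A color $X$ goes to $G(\id_X)\simeq\Ext(\id_X)$. An operation $f\colon X=(X_1,\dots,X_k)\to Y$ goes to
\[
\coprod_i G(\id_{X_i})\simeq G(\id_X)\longrightarrow G(f)\longleftarrow G(\id_Y),
\]
where the equivalence comes from the inert maps $X\to X_i$. By proposition \ref{prop:comp}, the first leg is the top edge of the coherence square of $(\id_X,f)$, and the second is the left edge of the coherence square of $(f,\id_Y)$. These edges compose an extension of an identity with $f$, so this is the cospan \eqref{eq:cospan}. \qed

\section{The fibration property}\label{sec:fib}

This section proves proposition \ref{prop:fib}. The two lemmas make no assumption on $\cO$.

\subsection{Atomic morphisms}

Let $a\colon X\to X^+$ be atomic with new color $c$, let $f\colon X\to Y$ be any morphism, and let $j\in|Y|$. Write $\Map_j(X^+,Y)$ for the space of morphisms that send the new index to $j$, and put
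\[
F_a(f,j)=\fib_f\big(a^*\colon\Map_j(X^+,Y)\to\Map(X,Y)\big).
\]

\begin{lm}\label{lm:fiber}
Passing to $j$-th components gives an equivalence
\[
F_a(f,j)\simeq\fib_{f_j}\Big(\Mul\big((X_i)_{f(i)=j},c\,;Y_j\big)\to\Mul\big((X_i)_{f(i)=j};Y_j\big)\Big).
\]
\end{lm}

\begin{proof}
Exactly one map $\beta\colon p(X^+)\to p(Y)$ extends $p(f)$ and sends the new index to $j$. So $F_a(f,j)$ is the fiber of $a^*$, viewed as a map from morphisms over $\beta$ to morphisms over $p(f)$. By the definition of an $\infty$-operad, this map is the product over $k\in|Y|$ of the maps
\[
\Mul\big((X^+_i)_{\beta(i)=k};Y_k\big)\to\Mul\big((X_i)_{f(i)=k};Y_k\big).
\]
For $k\ne j$, the factor is precomposition with equivalences. Only the factor $k=j$ contributes to the fiber.
\end{proof}

For a morphism $a\to b$ of $\cK_0$, the new index of $a$ is the only index sent to the new index of $b$. The inert map $p(X^+)\to\langle1\rangle$ that selects the new index is therefore natural in $a\in\cK_0$. Cocartesian transport along it defines the \emph{new color} functor $\nu\colon\cK_0\to\cO$.

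\begin{lm}\label{lm:K0}
The functor $(\nu,s)\colon\cK_0\to\cO\times\Ot$ is an equivalence.
\end{lm}

\begin{proof}
Given $(c,X)$, the identities of the $X_i$ and the nullary operation of $c$ are the components of an atomic morphism out of $X$ with new color $c$. This proves essential surjectivity.

Let $a\colon X\to X^+$ and $b\colon Y\to Y^+$ be atomic with new colors $c$ and $d$, and let $j$ be the new index of $b$. Then
\[
\Map_{\cK_0}(a,b)\simeq\Map(X,Y)\times_{\Map(X,Y^+)}\Map_j(X^+,Y^+),
\]
whose fiber over $f\in\Map(X,Y)$ is $F_a(bf,j)$. No index of $X$ is sent to $j$ by $bf$. By lemma \ref{lm:fiber}, $\nu$ identifies this fiber with a fiber of $\Map_\cO(c,d)\to\Mul(\emptyset;d)\simeq *$, that is, with $\Map_\cO(c,d)$. This proves full faithfulness.
\end{proof}

\subsection{Proof of proposition \ref{prop:fib}}

By lemma \ref{lm:K0} and \eqref{eq:K1}, there is a commutative square
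\begin{equation}\label{eq:two}
\begin{tikzcd}
\cB\ar[r,"{(\nu,\pi)}"]\ar[d]&\cO^\op\times\cT_\bullet\ar[d]\\
\cK_0^\op\times\cK_1\ar[r,"\sim"]&\cO^\op\times(\Ot)^\op\times\Ot_\bullet.
\end{tikzcd}
\end{equation}
The vertical arrows are base changes of the twisted arrow fibrations of $\cK$ and of $\Ot$. They are left fibrations, and hence so is $(\nu,\pi)$. Since $\Map_\cK(a,(\id_Y,j))\simeq\Map_j(X^+,Y)$, the fiber of $(\nu,\pi)$ over $(c,f\colon X\to Y,j)$ is $F_a(f,j)$, where $a$ corresponds to $(c,X)$.

Let $\rho\colon W\to X$ and $\rho'\colon Y\to Z$ be inert, with $\rho'(j)\neq*$. Transport along $(c,f,j)\to(c,\rho'f\rho,\rho'(j))$ is given by $u\mapsto\rho'u\rho^+$, where $\rho^+\colon W^+\to X^+$ corresponds to $(\id_c,\rho)$ under lemma \ref{lm:K0}. The morphism $\rho^+$ is inert, since up to equivalence its components are $\id_c$ and those of $\rho$. The $\rho'(j)$-th component of $\rho'u\rho^+$ is thus obtained from $u_j$ by reindexing and composing with equivalences. By lemma \ref{lm:fiber}, the transport map is an equivalence.

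Up to this point $\cO$ was arbitrary. If it is an $\infty$-groupoid, then $\cO^\op\times\cT_\bullet\to\cT_\bullet$ is a left fibration, and hence so is $\pi$. The map $F(f,j)\to F(\rho'f\rho,\rho'(j))$ is a map of spaces over $\cO^\op$, and we have just seen that it is an equivalence on each fiber. \qed

\section{Comparison with Lurie's coherence squares}\label{sec:comp}

This section proves proposition \ref{prop:comp}. Again, the two lemmas make no assumption on $\cO$.

\subsection{Extensions as lifts}

Let $\sigma$ and $r$ be as in definition \ref{df:ext}, and let $\chi_r\colon\Delta^n\to\Delta^1$ send exactly the vertices $i\le r$ to $0$. Write $\Lift(\sigma,r)$ for the $\infty$-category of lifts in the diagram
\[
\begin{tikzcd}[column sep=large]
&\cK\ar[d,"{(s,\,\mathrm{type})}"]\\
\Delta^n\ar[r,"{(\sigma,\chi_r)}"']\ar[ru,dashed]&\Ot\times\Delta^1.
\end{tikzcd}
\]
The vertical functor is an isofibration, so strict lifts compute homotopy lifts. Below, a \emph{face} is a face of $\Delta^n$ on which $\chi_r$ is surjective.

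\begin{lm}\label{lm:lift}
There is an equivalence $\Ext(\sigma,r)\simeq\Lift(\sigma,r)$, natural for restriction to faces.
\end{lm}

\begin{proof}
The comparison of the two slice constructions \cite[Proposition 4.2.1.5]{htt} is a natural equivalence from $\Fun(\Delta^n,\Ot)_{\sigma/}$ to the $\infty$-category of lifts of $\sigma$ along the source functor $\Fun(\Delta^1,\Ot)\to\Ot$. We may therefore read definition \ref{df:ext} in the latter.

An object of $\Lift(\sigma,r)$ is a transformation $a$ satisfying condition 1 of that definition, together with indices $j_i\in|Y^i|$ such that $j_{i-1}$ maps to $j_i$, and $j_i$ is the new index for $i\le r$. These indices are unique if they exist. Since $\sigma$ is active, the map $Y^{i-1}\to Y^i$ sends no index in the image of $a^{i-1}$ to $*$. So the indices exist exactly when condition 2 holds. A morphism preserves all the $j_i$ if and only if it preserves the new indices, because $j_i$ is the image of $j_r$ for $i>r$. Forgetting the indices thus identifies $\Lift(\sigma,r)$ with the subcategory of definition \ref{df:ext}.
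\end{proof}

\begin{lm}\label{lm:restrict}
The functor $\nu$ and restriction to the edge $\sigma_{r,r+1}$ give an equivalence
\[
\Lift(\sigma,r)\simeq\Fun(\Delta^r,\cO)\times_{\cO}\Lift(\sigma_{r,r+1},0),
\]
where $\Fun(\Delta^r,\cO)\to\cO$ is evaluation at $r$. In particular, if $\cO$ is an $\infty$-groupoid, restriction to $\sigma_{r,r+1}$ is an equivalence.
\end{lm}

\begin{proof}
The inclusion of $\Delta^{\{0,\dots,r\}}\cup\Delta^{\{r,r+1\}}\cup\Delta^{\{r+1,\dots,n\}}$ in $\Delta^n$ is a categorical equivalence, so a lift amounts to compatible lifts on these three pieces. Lifts on the first piece form $\Fun(\Delta^r,\cO)$, by lemma \ref{lm:K0}. Lifts on the third piece are compatible families of indices, by \eqref{eq:K1}. As $\sigma$ is active, each index at the vertex $r+1$ extends uniquely to such a family.
\end{proof}

\subsection{Proof of proposition \ref{prop:comp}}\label{sub:theta}

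The fibers of $\cK\to\Ot\times\Delta^1$ are equivalent to $\cO$ or to finite sets, so they are $\infty$-groupoids. Hence $\Lift(\sigma,r)$ is an $\infty$-groupoid, namely a fiber of $\Map(\Delta^n,\cK)\to\Map(\Delta^n,\Ot\times\Delta^1)$. Consider the subposet
\[
P=\{0,\dots,r\}^\op\times\{r+1,\dots,n\}\subset\Tw(\Delta^n).
\]
For a lift $\tau\colon\Delta^n\to\cK$, the functor $\Tw(\tau)$ sends $P$ into $\cB$ and lies over $\Tw(\sigma)$. The space of sections of a left fibration is the limit of its classifying functor \cite[Corollary 3.3.3.4]{htt}. Applying $\Tw$ therefore gives a map
\[
\theta\colon\Lift(\sigma,r)\longrightarrow\Map_{/\cT}(P,\cB)\simeq\lim_{(i,j)\in P}G(\sigma_{ij}),
\]
which is natural for restriction to faces because $\Tw$ is a functor.

The map $\theta$ is an equivalence. For $n=1$, the poset $P$ is a point and both sides are the space of arrows of $\cK$ from type $0$ to type $1$ that lie over $\sigma$. With lemma \ref{lm:lift}, this gives $\Ext(f)\simeq G(f)$. The general case follows by restricting to the edge $\sigma_{r,r+1}$. This restriction is an equivalence on the source of $\theta$ by lemma \ref{lm:restrict}, and on its target because $(r,r+1)$ is initial in $P$.

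Now let $\sigma$ be the $3$-simplex of \eqref{eq:coh} and let $r=1$. Then $P=\{0,1\}^\op\times\{2,3\}$ is a square, and the functor $u\mapsto G(\sigma_u)$ on $P$ is \eqref{eq:G}. For $u=(i,j)$, the poset attached to the face $\{0,\dots,i,j,\dots,3\}$ is $P_{u/}$. We obtain equivalences
\[
E_u\xrightarrow{\ \theta\ }\lim_{v\in P_{u/}}G(\sigma_v)\xleftarrow{\ \sim\ }G(\sigma_u),
\]
natural in $u\in P$. This is the required equivalence of squares. Its value at $u$ is the composite in the statement, by naturality of $\theta$ for restriction to the edge $\sigma_u$. \qed

\medskip
The proof of theorem \ref{thm:main} is now complete.

\begin{rk}
Suppose that $\cO\simeq\mathrm{B}\cO(1)$ is a connected $\infty$-groupoid, and let $f\in\cO(n)$. By \eqref{eq:two} and lemma \ref{lm:fiber}, the space $\Ext(f)\simeq F(f,1)$ maps to $\mathrm{B}\cO(1)$ with fiber $\fib_f(\cO(n+1)\to\cO(n))$. This recovers Pourcelot's description of $\Ext(f)$ as a homotopy quotient by $\cO(1)$ \cite[\S5]{pou}.
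\end{rk}

\section{Generalized version of theorem \ref{thm:main}}\label{sec:cat}

We now let $\cO$ be arbitrary. Let $\RFib(\cO)\simeq\Fun(\cO^\op,\cS)$ be the full subcategory of $(\Cat)_{/\cO}$ on the right fibrations. Its inclusion has a left adjoint $L$, which inverts cofinal functors \cite[\S\S4.1.1--4.1.2]{htt}. In particular, $L$ inverts every map whose underlying functor is a right adjoint.

\begin{lm}\label{lm:rfib}
A square in $\RFib(\cO)$ is a pushout if and only if the cores of its total $\infty$-categories form a pushout of spaces. In that case, it is also a pushout in $\Cat$.
\end{lm}

\begin{proof}
For a right fibration $\cA\to\cO$, there is a natural equivalence
\[
\Map(\Delta^n,\cA)\simeq\colim_{\tau\in\Map(\Delta^n,\cO)}\cA_{\tau(n)}.
\]
So $\Map(\Delta^n,-)\colon\RFib(\cO)\to\cS$ preserves colimits. For $n=0$ it is also conservative, which gives the first claim. The second follows because the functor $\cC\mapsto([n]\mapsto\Map(\Delta^n,\cC))$ from $\Cat$ to simplicial spaces is fully faithful \cite{JT}, and so reflects colimits.
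\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cat}]
The left fibration $(\nu,\pi)$ of \eqref{eq:two} is classified by a functor
\[
F\colon\cT_\bullet\to\Fun(\cO^\op,\cS)\simeq\RFib(\cO),
\]
which we also view as a functor to $\Cat$. It is the previous functor $F$ when $\cO$ is an $\infty$-groupoid. It inverts the maps of proposition \ref{prop:fib}, since this was checked fiberwise for arbitrary $\cO$. Define $G$ by the same coproduct as before.

Let $f\colon X\to Y$ be active. The $\infty$-category $\Lift(f,0)$ is a coproduct over $j\in|Y|$. Its $j$-th summand is the fiber over $f$ of
\[
\cK_0\times_\cK\cK_{/(\id_Y,j)}\longrightarrow(\Ot)_{/Y},
\]
which is the right fibration over $\cO\simeq\cK_0\times_{\Ot}\{X\}$ classified by $a\mapsto F_a(f,j)$. So $\Ext(f)\simeq G(f)$ as right fibrations over $\cO$. It now suffices to show that \eqref{eq:G} is a pushout in $\Cat$, for then the construction of section \ref{sub:proof} applies with $\Cat$ in place of $\cS$.

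Let $\cK'\subset\cK$ be the wide subcategory obtained by discarding the morphisms of $\cK_0$ that $\nu$ does not invert. Using lemma \ref{lm:lift}, let $E'_u\subset E_u$ be the full subcategory of lifts that take values in $\cK'$. Both squares $E'$ and $E$ lie over $\cO$, through the new color at the vertex $0$. Under lemma \ref{lm:restrict}, $E'_u$ corresponds to the essentially constant functors $\Delta^r\to\cO$. Thus $E'_u\simeq\Ext(\sigma_u)$ is a right fibration over $\cO$. Moreover, its inclusion in $E_u$ is right adjoint to the restriction $E_u\to\Ext(\sigma_u)$, because the constant diagram functor is right adjoint to evaluation at $r$. Hence $E'\simeq LE'\simeq LE$. By categorical coherence, $E'$ is a pushout in $\RFib(\cO)$, so its cores form a pushout by lemma \ref{lm:rfib}.

These cores are the spaces of lifts to $\cK'$. We have $\cK'_0\simeq\cO^\simeq\times\Ot$, so lemma \ref{lm:restrict} and section \ref{sub:theta} apply to $\cK'$, with the $\infty$-groupoid $\cO^\simeq$ in place of $\cO$. This replaces $\cB$ by its restriction to $(\cO^\simeq)^\op$, hence $G$ by its core. It follows that the cores of $E'$ and of \eqref{eq:G} form equivalent squares. By lemma \ref{lm:rfib} again, \eqref{eq:G} is a pushout in $\Cat$.
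\end{proof}

\end{document}
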